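\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathrsfs,titlesec}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\setlist[enumerate]{topsep=2pt,noitemsep,label=\textup{(\arabic*)},leftmargin=2.6em}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zp}{\bbZ_{(p)}}
\newcommand{\cF}{\mathscr{F}}
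\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\begin{center}
\textbf{\LARGE Optimal denominators for Fourier duality\\[4pt] on abelian schemes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{quote}\small
\textbf{Abstract.} Let $X$ be an abelian scheme of relative dimension~$g$ over a smooth quasi-projective variety of dimension~$d$ over any field, and let $m=g+\min\{g,d\}$. We construct a functorial Fourier transform on the Chow ring with coefficients in $\Lambda=\bbZ[1/(m+1)!]$, and we prove the inversion formula and the Beauville decomposition. If $X$ is principally polarized or $d\geq g-2$, the transform also exchanges the intersection and Pontryagin products over~$\Lambda$. For every abelian scheme, the whole theory holds over $\bbZ[1/(2g+1)!]$, whatever the dimension of the base. The ring~$\Lambda$ is optimal for every pair~$(g,d)$: for each prime $p\leq m+1$ we give a principally polarized example on which the theory fails unless $p$ is inverted.
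\end{quote}

\section{Introduction}

\subsection{}
The Fourier transform of Mukai~\cite{Mukai} and Beauville~\cite{BeauvFourier},~\cite{BeauvChow} identifies the rational Chow groups of an abelian variety with those of its dual, and it splits these groups into eigenspaces for the operators~$[n]^*$. Deninger and Murre~\cite{DenMurre} extended this to abelian schemes. To apply the theory to torsion classes, one has to know which primes must be inverted.

Let $S$ be smooth and quasi-projective of dimension~$d$ over a field~$L$, and let $X\to S$ be an abelian scheme of relative dimension $g\geq 1$. Hasan, Hassan, Lin, Manivel, McBeath and Moonen proved in \cite{IAFD}, Theorem~5.5, that it is enough to invert $(2g+d+1)!$. Their proof rests on Pappas's integral Riemann--Roch theorem~\cite{Pappas}, and in positive characteristic it requires $X/S$ to come from a family that lifts to characteristic~$0$. For a universal abelian scheme, their bound on the primes is quadratic in~$g$.

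\subsection{}
Our main result is Theorem~\ref{thm:Main}. It needs no lifting hypothesis, and its ring of coefficients is
\[
\Lambda=\bbZ\Bigl[\frac{1}{(m+1)!}\Bigr]\, ,\qquad m=g+\min\{g,d\}\, .
\]
We lift the classical transform to a map $\cF\colon \CH(X;\Lambda)\to\CH(X^t;\Lambda)$ which is compatible with homomorphisms, satisfies $\cF^t\circ\cF=(-1)^g\cdot[-1]^*$, and gives a Beauville decomposition
\[
\CH^i(X;\Lambda)=\bigoplus_{s=\max\{i-g,2i-2g\}}^{\min\{i+d,2i\}}\CH^i_{(s)}(X;\Lambda)\, .
\]
So the primes that are inverted never exceed $2g+1$, and for an abelian variety they do not exceed~$g+1$.

The statements about products carry one proviso. Call a prime~$p$ \emph{exceptional} for~$X$ if $m+1<p<2g$ and $p$ divides the degree of every polarization of~$X$. We prove that $\cF$ exchanges the two products, and that the decomposition is multiplicative, after inverting the exceptional primes. There are no such primes if $X$ is principally polarized or if $d\geq g-2$. In all cases, the complete theory holds over $\bbZ[1/(2g+1)!]$. We have not been able to decide whether exceptional primes really need to be inverted; see Remark~\ref{rem:open}.

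Given a polarization of degree~$\nu^2$, we also obtain the $\fsl_2$-action and its decomposition into symmetric powers over $\Lambda[1/\nu]$. This is Theorem~\ref{thm:sl2}, which improves the corresponding result in \cite{IAFD}, Section~7.

\subsection{}
The ring $\Lambda$ cannot be made smaller, for any $g$ and~$d$. A Fourier theory forces the relation $f^*[e]=\deg(f)\cdot[e]$ for every isogeny~$f$, where $[e]$ is the class of the zero section. In Theorem~\ref{thm:Opt} we construct, for every prime $p\leq m+1$, a principally polarized $X/S$ and an isogeny of degree~$p$ for which this relation fails with coefficients in~$\Zp$. This excludes every possible definition of the transform, and it also excludes a multiplicative Beauville decomposition. The examples are defined over fields that are in general not algebraically closed. For $0<d<g$ we use the boundary of a Siegel modular variety.

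\subsection{}
We use two constructions of~$\cF$. For $d\geq g$, we show that the $(2g+1)$st power of the first Chern class of the Poincar\'e bundle vanishes over~$\Lambda$, so that its exponential can be truncated. For $d<g$ even the truncated series has too many denominators. We then transport Mukai's transform from $K$-theory, using the Chern character on $X$ and on~$X^t$ but never on their product. In this second case the difficulty with products is that, on $p$-torsion, the operators $[n]^*$ see weights only modulo $p-1$. A polarization gives an operator that sees them modulo~$p$, and the two together suffice.

\subsection{}
Several other works bear on these questions. For an abelian variety in characteristic~$0$, Liu \cite{Liu}, Section~5, obtains the Deninger--Murre projectors over $\bbZ[1/(2g)!]$. Like our Proposition~\ref{prop:key}, his proof uses Riemann--Roch without denominators. Moonen and Polishchuk~\cite{MoonPol} study integral Fourier transforms on hyperelliptic Jacobians, and Kahn~\cite{Kahn} does so for \'etale Chow groups over a separably closed field. In the other direction, the results of Engel and Schreieder~\cite{EngSch} on minimal classes imply that the primes $p\leq g/2$ are needed already for complex abelian varieties. Bishop and Zeng \cite{BishZeng}, Proposition~2.8, prove the relation $f^*[e]=\deg(f)\cdot[e]$ after inverting $\deg(f)$. Our example for $p=2g+1$ uses a cyclic cover of~$\bbP^1$, as do the lower bounds for the order of the top Hodge class in \cite{EkvdG} and~\cite{BishZeng}.

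\subsection{Notation and conventions.}\label{subsec:conv}
A variety is a smooth connected quasi-projective scheme over a field. An abelian scheme over a variety is projective over it, and hence is again a variety. For a subring $R\subset\bbQ$ we put $\CH(Y;R)=\CH(Y)\otimes R$ and $K(Y;R)=K_0(Y)\otimes R$. Pullbacks from the base~$S$ are often left out of the notation.

An identity in a $\Lambda$-module can be checked after localizing at each prime $p>m+1$, so most proofs take place over~$\Zp$. In that setting, $r$ denotes a positive integer that generates $(\bbZ/p\bbZ)^*$. Thus $r^a-r^b$ is a unit of~$\Zp$ unless $a\equiv b \bmod (p-1)$.

\section{Preliminaries on \texorpdfstring{$K$}{K}-theory}

This section collects what we need about $K$-theory. The ground field is arbitrary.

\subsection{}\label{subsec:symbols}
Let $Y$ be a variety, and let $F^\bullet$ be the filtration of $K(Y;R)$ by codimension of support. The rule $[Z]\mapsto[\cO_Z]$ defines surjections $\CH^i(Y;R)\to F^i/F^{i+1}$. If $\alpha$ is sent to the class of $x\in F^i$, we call $\alpha$ a \emph{symbol} of~$x$. For instance, $c_1(\cL)$ is a symbol of $\cL-1$ for a line bundle~$\cL$. The filtration and the symbols are compatible with products, pullbacks and proper pushforwards; a pushforward lowers the index by the relative dimension.

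Riemann--Roch without denominators says that if $x\in F^iK_0(Y)$ has symbol~$\alpha$, with $i\geq 1$, then $c_j(x)=0$ for $0<j<i$ and $c_i(x)=(-1)^{i-1}(i-1)!\cdot\alpha$. In particular, symbols in codimension~$i$ are unique if $(i-1)!\in R^*$. For these facts see \cite{SGA6}, Expos\'es 0 and~XIV, and \cite{Fulton}, Chapter~15.

\subsection{}\label{subsec:ch}
Suppose $(k+1)!\in R^*$. Modulo $\CH^{>k}$, the Chern character and the Todd class are then defined over~$R$, and by the splitting principle they have their usual formal properties. If $x\in F^i$ has symbol~$\alpha$ and $i\leq k$, then Newton's formula and~\ref{subsec:symbols} show that $\ch(x)$ equals $\alpha$ plus terms of higher codimension. Hence, if $\dim(Y)\leq k$, the map $\ch\colon K(Y;R)\to\CH(Y;R)$ is an isomorphism of filtered rings.

Let $n$ be a positive integer that is invertible in~$R$. We write $\psi^n$ for the Adams operation, and also for the operator that multiplies $\CH^i$ by~$n^i$, so that $\ch\circ\psi^n=\psi^n\circ\ch$. Let $\rho^n$ be the multiplicative class with $\rho^n(\cL)=1+\cL+\cdots+\cL^{n-1}$ for line bundles. It takes values in $K(Y;R)^*$, and modulo $\CH^{>k}$ we have
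\begin{equation}\label{eq:Bott}
\ch\bigl(\rho^n(E)\bigr)=n^{\mathrm{rk}(E)}\cdot\Td(E^\vee)\big/\psi^n\Td(E^\vee)\, .
\end{equation}

\begin{theorem}[Adams--Riemann--Roch; \cite{FultonLang}, Chapter~V, Theorem~7.6]\label{thm:ARR}
Let $f\colon Y\to Z$ be a projective morphism of varieties, and put $\Omega_f=\Omega^1_Y-f^*\Omega^1_Z\in K_0(Y)$. For $n$ as above and $x\in K(Y;R)$ we have
\[
\psi^n(f_*x)=f_*\bigl(\rho^n(\Omega_f)^{-1}\cdot\psi^n(x)\bigr)\, .
\]
\end{theorem}

The next lemma is proved by a classical use of Adams operations; compare~\cite{Haution}.

\begin{lemma}\label{lem:GRR}
Let $f\colon Y\to Z$ be a projective morphism of varieties of dimension at most~$k$, and let $p>k+1$. For $x\in K(Y;\Zp)$ we have $\ch(f_*x)\cdot\Td(T_Z)=f_*\bigl(\ch(x)\cdot\Td(T_Y)\bigr)$ in $\CH(Z;\Zp)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Bott}, the isomorphism $x\mapsto\ch(x)\cdot\Td(T_Y)$ turns the operator $\rho^r(\Omega^1_Y)^{-1}\psi^r$ into multiplication by $r^{-j}$ on cycles of dimension~$j$. The same holds on~$Z$, and these operators commute with~$f_*$ by Theorem~\ref{thm:ARR}. We may assume that $\alpha=\ch(x)\cdot\Td(T_Y)$ has pure dimension~$j$. Then $\alpha$ is a symbol of~$x$, so $\ch(f_*x)\cdot\Td(T_Z)=f_*\alpha+\sum_{l<j}\beta_l$ with $\beta_l$ of dimension~$l$. It follows that $(r^{-l}-r^{-j})\beta_l=0$. Since $0<j-l<p-1$, all $\beta_l$ vanish.
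\end{proof}

\section{The Poincar\'e bundle}

From here until the end of Section~\ref{sec:sl2}, $S$ is a variety of dimension~$d$, and $\pi\colon X\to S$ is an abelian scheme of relative dimension $g\geq1$. We put $m=g+\min\{g,d\}$.

\subsection{}\label{subsec:setup}
We write $e$ for the zero section of any abelian scheme and $[e]$ for its class. If $\sigma$ is the group law, the Pontryagin product is $x\star y=\sigma_*(\pr_1^*x\cdot\pr_2^*y)$, both in $K$-theory and on Chow groups. Let $E=e^*\Omega^1_{X/S}$ and $E'=e^*\Omega^1_{X^t/S}$ be the Hodge bundles of $X$ and its dual, and let $\omega=\det(E)\cong\det(E')$. The de Rham bundle $\cH=R^1\pi_*\Omega^\bullet_{X/S}$ is an extension of $E'^\vee$ by~$E$. So, in the degrees where these classes are defined,
\begin{equation}\label{eq:TdH}
\Td(\cH)=\Td(E^\vee)\cdot\Td(E'^\vee)\cdot\ch(\omega)\, .
\end{equation}

Let $\cP$ be the rigidified Poincar\'e bundle on $X\times_SX^t$ and let $\wp=c_1(\cP)$. Mukai's transform $\Phi(x)=\Phi_X(x)=\pr_{2,*}(\cP\cdot\pr_1^*x)$ is $K_0(S)$-linear. By \cite{GW}, Corollary~27.230 and Theorem~27.243,
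\begin{equation}\label{eq:Mukai}
\Phi(1)=(-1)^g\cdot e_*(\omega^{-1})\, ,\qquad \Phi_{X^t}\circ\Phi_X=(-1)^g\cdot\omega^{-1}\cdot[-1]^*\, .
\end{equation}
The bundle $\cP$ is multiplicative in each variable, and $(\id\times f^t)^*\cP_X\cong(f\times\id)^*\cP_Y$ for a homomorphism $f\colon X\to Y$. By base change and the projection formula, this gives
\begin{equation}\label{eq:Phiformal}
\Phi(x\star y)=\Phi(x)\cdot\Phi(y)\, ,\qquad (f^t)^*\circ\Phi_X=\Phi_Y\circ f_*\, ,
\end{equation}
and, for all $n\in\bbZ$,
\begin{equation}\label{eq:binom}
[n]^*\Phi(x)=\pr_{2,*}(\cP^n\cdot\pr_1^*x)=\sum_{k\geq0}\binom{n}{k}\cdot\pr_{2,*}\bigl((\cP-1)^k\cdot\pr_1^*x\bigr)\, .
\end{equation}
The sum is finite because $\cP-1$ is nilpotent. If $n>0$ is invertible in the coefficient ring, Theorem~\ref{thm:ARR} for~$\pr_2$ gives
\begin{equation}\label{eq:psiPhi}
\psi^n\Phi(x)=\rho^n(E)^{-1}\cdot[n]^*\Phi(\psi^nx)\, .
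\end{equation}

\subsection{}\label{subsec:weights}
Let $w\geq0$. A class $\alpha\in\CH(X;R)$ \emph{has weight~$w$} if $[n]^*\alpha=n^w\alpha$ for all $n\in\bbZ$, where $0^0=1$. A torsion class can have several weights. We call $w$ \emph{admissible in codimension~$i$} if
\[
0\leq w\leq 2g\qquad\text{and}\qquad i-d\leq w\leq i+g\, .
\]
As in~\cite{IAFD}, we let $\CH^i_{(s)}(X;R)$ be the group of classes in $\CH^i(X;R)$ of weight $2i-s$ if this weight is admissible, and zero otherwise.

We shall use three elementary facts, with $R=\Zp$.
\begin{enumerate}
\item\label{w1} If $\alpha$ has weight~$w$ then $[r]_*\alpha=r^{2g-w}\alpha$, because $[r]_*[r]^*=r^{2g}$.
\item\label{w2} If $\alpha$ has weight $w\not\equiv2g\bmod(p-1)$ then $\pi_*\alpha=0$. This follows from \ref{w1} and $\pi_*[r]_*=\pi_*$.
\item\label{w3} If $p>2g$, an expression $\sum_{w=0}^{2g}n^w\alpha_w$ vanishes for all $n\in\bbZ$ only if all $\alpha_w$ vanish, by Vandermonde's determinant. In particular, the groups of classes of weight $0,1,\ldots,2g$ are independent.
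\end{enumerate}
These facts do not involve~$d$, so they also apply after a base change $T\to S$.

\medskip
The relation $\Td(\cH)=1$ holds rationally by~\cite{Moonen}, and after inverting $(2g+d+1)!$ in the setting of~\cite{IAFD}. In fact each component vanishes as soon as its denominator is inverted. The proof applies Adams--Riemann--Roch to the Poincar\'e bundle; see \cite{MailRoss} for related arguments.

\begin{proposition}\label{prop:Todd}
For every $k\geq1$ we have $\Td_k(\cH)=0$ in $\CH^k\bigl(S;\bbZ[1/(k+1)!]\bigr)$.
\end{proposition}

\begin{proof}
We work over $\Zp$ with $p>k+1$, and modulo $\CH^{>k}$. Take $x=1$ and $n=r$ in~\eqref{eq:psiPhi}. By \eqref{eq:Mukai} and Theorem~\ref{thm:ARR} for $e\colon S\to X^t$, the resulting identity is
\[
e_*\bigl(\rho^r(E')\cdot\omega^{-r}\bigr)=\rho^r(E)^{-1}\cdot\omega^{-1}\cdot[r]^*e_*(1)\, .
\]
The pushforward of $[r]^*e_*(1)$ to~$S$ is the class of the coordinate algebra of $X^t[r]$, which equals $e^*[r]_*(1)$. Hence
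\[
e^*[r]_*(1)=\rho^r(E)\cdot\rho^r(E')\cdot\omega^{1-r}\, .
\]
The class of $\Omega^1_{X^t}$ comes from~$S$, so $\Omega_{[r]}=0$. By Theorem~\ref{thm:ARR}, $[r]_*(1)$ is therefore fixed by~$\psi^r$. As $r^j-1$ is a unit for $1\leq j\leq k$, the left side has Chern character~$r^{2g}$. By \eqref{eq:Bott} and~\eqref{eq:TdH}, the right side has Chern character $r^{2g}\cdot\Td(\cH)/\psi^r\Td(\cH)$. So $\Td(\cH)$ is fixed by~$\psi^r$, and $\Td_k(\cH)=0$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $p>\max\{2g,m+1\}$. In $\CH(X^t;\Zp)$ we have
\[
\pr_{2,*}(\wp^k)=\begin{cases}0&\text{if $k<2g$,}\\(-1)^g\cdot(2g)!\cdot[e]&\text{if $k=2g$.}\end{cases}
\]
By symmetry, the same holds for~$\pr_1$.
\end{proposition}

\begin{proof}
For $k<g$ the class has negative codimension. For $g\leq k<2g$ it vanishes by \ref{subsec:weights}\ref{w2}, since $\wp^k$ has weight~$k$ in the first variable.

Put $\epsilon_k=\pr_{2,*}\bigl((\cP-1)^k\bigr)$. Each $[n]^*\Phi(1)$ lies in~$F^g$ and has symbol $(-1)^g[n]^*[e]$. By~\eqref{eq:binom}, the $\epsilon_k$ are iterated differences of these elements, so they lie in~$F^g$ too. Moreover, $\epsilon_k\in F^{g+1}$ for $k>2g$, and $\epsilon_{2g}$ has symbol $\pr_{2,*}(\wp^{2g})$. Taking symbols in~\eqref{eq:binom} and expanding the binomial coefficients, we find classes $\alpha_w\in\CH^g(X^t;\Zp)$ with
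\[
[n]^*[e]=\sum_{w=0}^{2g}n^w\alpha_w\quad\text{for all $n\in\bbZ$}\, ,\qquad \alpha_{2g}=(-1)^g\cdot\frac{\pr_{2,*}(\wp^{2g})}{(2g)!}\, .
\]
Since $[n]^*[n']^*=[nn']^*$, it follows from \ref{subsec:weights}\ref{w3} that $\alpha_w$ has weight~$w$. The relation $[r]_*[e]=[e]$ now gives $(r^{2g-w}-1)\alpha_w=0$. Hence $\alpha_w=0$ for $0<w<2g$, and also for $w=0$ if $p>2g+1$. If $p=2g+1$ then $d<g$, and $\alpha_0=[0]^*[e]$ vanishes because it comes from $\CH^g(S;\Zp)=0$. Thus $[e]=\alpha_{2g}$.
\end{proof}

\section{Two constructions of the Fourier transform}

\subsection{}\label{subsec:axioms}
We want maps $\cF_X\colon\CH(X;R)\to\CH(X^t;R)$, for $X$ and for all other abelian schemes over~$S$ of relative dimension at most~$g$, with the following properties. We abbreviate $\cF=\cF_X$ and $\cF^t=\cF_{X^t}$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $\cF^t\circ\cF=(-1)^g\cdot[-1]^*$.
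\item\label{F2} $(f^t)^*\circ\cF_Y=\cF_Z\circ f_*$ for every homomorphism $f\colon Y\to Z$ of such abelian schemes.
\item\label{F3} Let $\alpha\in\CH^i(X;R)$. The component of $\cF(\alpha)$ in codimension~$c$ has weight $w=c+g-i$ if $0\leq w\leq2g$, and it vanishes otherwise.
\item\label{F4} If $\alpha\in\CH^i(X;R)$ has an admissible weight~$w$ then $\cF(\alpha)\in\CH^{i+g-w}(X^t;R)$.
\end{enumerate}
Our hypotheses on the coefficients will be inherited by abelian schemes of smaller dimension. So \ref{F1}, \ref{F3} and~\ref{F4} need only be proved for~$X$. In relative dimension~$0$ the transform is the identity.

\begin{lemma}\label{lem:dec}
Suppose \ref{F1}, \ref{F3} and \ref{F4} hold for $X$ and~$X^t$. Then $\CH^i(X;R)=\bigoplus_s\CH^i_{(s)}(X;R)$, and $\cF$ maps $\CH^i_{(s)}(X;R)$ bijectively onto $\CH^{g-i+s}_{(s)}(X^t;R)$. For all $i$ and~$s$,
\begin{equation}\label{eq:char}
\CH^i_{(s)}(X;R)=\bigl\{\alpha\in\CH^i(X;R)\bigm|\cF(\alpha)\in\CH^{g-i+s}(X^t;R)\bigr\}\, .
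\end{equation}
\end{lemma}

\begin{proof}
As $\cF^t$ is surjective, $\CH^i(X;R)$ is spanned by the components in codimension~$i$ of the classes $\cF^t(\beta)$ with $\beta\in\CH^k(X^t;R)$ and $0\leq k\leq g+d$. By~\ref{F3}, such a component is zero or has the admissible weight $i+g-k$. So the $\CH^i_{(s)}$ span. By \ref{F3} and~\ref{F4}, $\cF$ maps $\CH^i_{(s)}$ into $\CH^{g-i+s}_{(s)}$. For fixed~$i$ these groups lie in different codimensions. Since $\cF$ is injective, the sum is direct and \eqref{eq:char} holds. Bijectivity follows from~\ref{F1}.
\end{proof}

\subsection{The first construction.}\label{subsec:first}
If $(2g)!\in R^*$, put
\[
\gamma=\sum_{k=0}^{2g}\frac{\wp^k}{k!}\, ,\qquad \cF(\alpha)=\pr_{2,*}(\gamma\cdot\pr_1^*\alpha)\, .
\]
Let $\cF_k$ be the contribution of $\wp^k/k!$. Since $(\id\times[n])^*\wp=n\wp$, all classes in the image of~$\cF_k$ have weight~$k$.

\begin{proposition}\label{prop:first}
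Let $R=\Zp$ with $p>\max\{2g,m+1\}$. Then $\wp^{2g+1}=0$. The transform of~\ref{subsec:first} satisfies \ref{F1}--\ref{F3}, and $\cF(\alpha\star\beta)=\cF(\alpha)\cdot\cF(\beta)$ for all $\alpha$ and~$\beta$. If $p>2g+1$, it satisfies~\ref{F4}.
\end{proposition}

\begin{proof}
On $X\times_SX^t\times_SX$ put $\wp_1=\pr_{12}^*\wp$ and $\wp_2=\pr_{32}^*\wp$. Then $\wp_1+\wp_2=\mu^*\wp$, where $\mu(x,\xi,y)=(x+y,\xi)$. Base change gives $\pr_{13,*}\mu^*=\sigma^*\pr_{1,*}$, and $\sigma^*[e]$ is the graph of~$[-1]$. So the case $k=2g$ of Proposition~\ref{prop:key} yields
\[
\sum_{w=0}^{2g}\cF^t_w\circ\cF_{2g-w}=(-1)^g\cdot[-1]^*\, .
\]
This is an identity of correspondences, so it remains true after base change to any variety~$T$ over~$S$. Let $\zeta$ be a class of weight~$2g$ on $X\times_ST$. By \ref{subsec:weights}\ref{w3}, only the term $w=2g$ contributes to it, and therefore
\[
\zeta=(-1)^g\cdot\cF^t_{2g}\cF_0(\zeta)=[e]\cdot\pr_T^*\pr_{T,*}(\zeta)\, .
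\]
Apply this to $X^t$, with $T=X\times_SX$ and $\zeta=\wp_1^a\wp_2^{2g-a}$. As $\wp_1$ and $\wp_2$ vanish along the zero section of~$X^t$, we obtain
\[
\wp_1^a\cdot\wp_2^b=0\qquad\text{whenever $a+b>2g$.}
\]
In particular $\wp^{2g+1}=0$, and $\pr_{12}^*\gamma\cdot\pr_{32}^*\gamma=\mu^*\gamma$.

Now the usual arguments apply. The composite $\cF^t\circ\cF$ is given by $\sigma^*\pr_{1,*}\gamma=(-1)^g\sigma^*[e]$, which is~\ref{F1}. Both $\cF(\alpha\star\beta)$ and $\cF(\alpha)\cdot\cF(\beta)$ equal $\pr_{2,*}(\mu^*\gamma\cdot\pr_1^*\alpha\cdot\pr_3^*\beta)$. For $Y$ of relative dimension $h\leq g$ we have $\wp_Y^{2h+1}=0$, so the sum defining $\gamma_Y$ may be extended up to~$2g$. Hence $(\id\times f^t)^*\gamma_Y=(f\times\id)^*\gamma_Z$, which gives~\ref{F2}. Property~\ref{F3} holds by construction.

Finally, let $p>2g+1$ and let $\alpha$ have weight $w\leq2g$. Then $\wp^k\cdot\pr_1^*\alpha$ has weight $w+k$ in the first variable, and $|w+k-2g|<p-1$ for $0\leq k\leq 2g$. By \ref{subsec:weights}\ref{w2}, $\cF_k(\alpha)=0$ unless $k=2g-w$. This is~\ref{F4}.
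\end{proof}

\subsection{The second construction.}\label{subsec:second}
If $(g+d+1)!\in R^*$, then $\tau(x)=\ch(x)\cdot\Td(E^\vee)$ defines a filtered isomorphism $\tau\colon K(X;R)\to\CH(X;R)$, by~\ref{subsec:ch}. Put
\[
\cF=\ch\circ\Phi\circ\tau^{-1}\, .
\]
This map is $\CH(S;R)$-linear.

\begin{proposition}\label{prop:second}
Let $R=\Zp$ with $p>g+d+1$, and let $\cF$ be as in~\ref{subsec:second}.
\begin{enumerate}
\item\label{sec1} Properties \ref{F1}--\ref{F4} hold.
\item\label{sec2} If $\alpha\in\CH^i(X;R)$ and $\beta\in\CH^j(X;R)$ with $i+j\geq g$, then $\cF(\alpha\star\beta)=\cF(\alpha)\cdot\cF(\beta)$.
\item\label{sec3} If $p>2g$ then $\cF$ coincides with the transform of~\ref{subsec:first}.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{sec1} By \eqref{eq:TdH} and~\eqref{eq:Mukai} we have $\cF^t\circ\cF=(-1)^g\cdot\Td(\cH)^{-1}\cdot[-1]^*$. So \ref{F1} follows from Proposition~\ref{prop:Todd}. Dividing the formula of Lemma~\ref{lem:GRR} by $\Td(T_S)$, we see that $\tau$ commutes with~$f_*$. Together with~\eqref{eq:Phiformal} this gives~\ref{F2}.

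Let $\alpha\in\CH^i(X;R)$ and $x=\tau^{-1}(\alpha)$. Then $x\in F^i$ has symbol~$\alpha$. Let $\eta_c$ be the component of $\cF(\alpha)$ in codimension $c\leq g+d$, and put $w=c+g-i$. The element $\pr_{2,*}\bigl((\cP-1)^k\cdot\pr_1^*x\bigr)$ lies in $F^{i+k-g}$ and has symbol $\pr_{2,*}(\wp^k\cdot\pr_1^*\alpha)$. Apply $\ch_c$ to~\eqref{eq:binom}. We find that $\eta_c=0$ if $w<0$. If $w\geq 0$, we find classes~$\xi_k$, independent of~$n$, such that
\begin{equation}\label{eq:poly}
[n]^*\eta_c=\sum_{k=0}^w\binom nk\cdot\xi_k\quad\text{for all $n\in\bbZ$}\, ,\qquad \xi_w=\pr_{2,*}(\wp^w\cdot\pr_1^*\alpha)\, .
\end{equation}

We claim that $\eta_c$ has weight~$w$. For $w=0$ this is clear from~\eqref{eq:poly}. Let $w>0$ and put $\delta(n)=[n]^*\eta_c-n^w\eta_c$. For $n>0$ prime to~$p$, equations \eqref{eq:Bott} and~\eqref{eq:psiPhi} give
\[
\psi^n\cF(\alpha)=n^{-g}\cdot[n]^*\cF(\psi^n\alpha)=n^{i-g}\cdot[n]^*\cF(\alpha)\, ,
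\]
so that $\delta(n)=0$. By~\eqref{eq:poly}, $\delta$ is a $p$-adically continuous function with values in a finitely generated $\Zp$-module. It therefore also vanishes at the negative integers prime to~$p$. By~\ref{F2} for the homomorphism $\pi\colon X\to S$, we have $e^*\cF(\alpha)=\pi_*\alpha$. This class has codimension $i-g\neq c$, so $\delta(0)=0$. Thus $\delta$ vanishes at the $2p-1$ consecutive integers $n$ with $|n|<p$. Its $(w+1)$st difference is zero, and $w\leq2g+d\leq2p-2$. Hence $\delta=0$, which proves the claim.

Next we prove a slightly stronger form of~\ref{F4}:
\begin{equation}\label{eq:pure}
\text{if $\alpha\in\CH^i(X;R)$ has weight $v$ and $0\leq i+g-v\leq g+d$, then $\cF(\alpha)\in\CH^{i+g-v}(X^t;R)$.}
\end{equation}
By \ref{F2} and \ref{subsec:weights}\ref{w1}, we have $[r]^*\cF(\alpha)=\cF([r]_*\alpha)=r^{2g-v}\cF(\alpha)$. By the claim, $\eta_c\neq0$ then implies $c\equiv i+g-v\bmod(p-1)$. Both sides lie between $0$ and $g+d<p-1$, so they are equal.

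For~\ref{F3} it remains to show that $\eta_c=0$ if $w>2g$. By \eqref{eq:pure} for~$X^t$, the class $\cF^t(\eta_c)$ has pure codimension~$i$. But its component in codimension~$i$ vanishes, because $i+g-c=2g-w<0$. Hence $\eta_c=0$.

\ref{sec2} By Lemma~\ref{lem:dec} we may assume that $\alpha$ and $\beta$ have admissible weights. Put $x=\tau^{-1}(\alpha)$, $y=\tau^{-1}(\beta)$ and $k=i+j-g\geq0$. Then $x\star y\in F^k$ has symbol $\alpha\star\beta$, and by~\eqref{eq:Phiformal},
\[
\cF\bigl(\tau(x\star y)\bigr)=\cF(\alpha)\cdot\cF(\beta)\, .
\]
If $k>g+d$ then $x\star y$ and $\alpha\star\beta$ both vanish. Otherwise, by \ref{F3} and~\ref{F4}, the right side has a pure codimension~$c$ and a weight~$w$ with $c+g-w=k$. By \eqref{eq:pure} for~$X^t$ and~\ref{F1}, the class $\tau(x\star y)$ has pure codimension~$k$. So it equals its leading term $\alpha\star\beta$.

\ref{sec3} Taking the $w$th difference in~\eqref{eq:poly} gives $w!\cdot\eta_c=\pr_{2,*}(\wp^w\cdot\pr_1^*\alpha)$. Now use~\ref{F3}.
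\end{proof}

\section{Polarizations and products}\label{sec:pol}

Proposition~\ref{prop:second} leaves out the products with $i+j<g$. We treat these with the help of a polarization $\theta\colon X\to X^t$, of degree~$\nu^2$. In this section the coefficient ring is~$\Zp$, where $p>m+1$ and $p\nmid\nu$. In particular $p\geq g+2$. A transform satisfying \ref{F1}--\ref{F4} is provided by Proposition~\ref{prop:first} if $d\geq g$ and by Proposition~\ref{prop:second} if $d<g$.

\subsection{}\label{subsec:ell}
Following K\"unnemann~\cite{Kunnemann} and~\cite{IAFD}, we consider the classes
\[
\ell=\tfrac12\cdot(\id,\theta)^*\wp\in\CH^1_{(0)}\, ,\qquad\lambda=\frac{\ell^{g-1}}{\nu\cdot(g-1)!}\in\CH^{g-1}_{(0)}\, .
\]
By~\ref{F2} for $e\colon S\to X$ we have $\cF([e])=[X^t]$. Lemma~\ref{lem:dec} therefore shows that $\CH^g_{(0)}$ is generated by~$[e]$. Computing the degree on a fibre, we get
\begin{equation}\label{eq:ellg}
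\ell^g=\nu\cdot g!\cdot[e]\, ,\qquad\text{and hence}\qquad\lambda\cdot\ell=g\cdot[e]\, ,\qquad\ell^{g+1}=0\, .
\end{equation}

Let $T$ be a variety over~$S$. For $a,b\in X(T)$ put $\langle a,b\rangle=(a,\theta b)^*\wp\in\CH^1(T)$. This pairing is symmetric and biadditive. We write $\alpha(a)$ for $a^*\alpha$, so that $\ell(a)=\frac12\langle a,a\rangle$. On $X\times_ST$ we let $t$ be the first projection, and we write $\int$ for the pushforward to~$T$.

\begin{lemma}\label{lem:int}
Let $j,k\geq0$ and $a,b_1,\ldots,b_k\in X(T)$. Then
\[
\int\lambda(t)\,\langle t,a\rangle\cdot\ell(t)^j\,\langle t,b_1\rangle\cdots\langle t,b_k\rangle=\begin{cases}-\langle a,b_1\rangle&\text{if $(j,k)=(0,1)$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The class $\langle t,a\rangle$ vanishes along $t=0$. So $\lambda(t)\langle t,a\rangle\ell(t)=0$ by~\eqref{eq:ellg}, and we may assume $j=0$. Pulling back $\ell^{g+1}=0$ along $nt+b$ gives
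\begin{equation}\label{eq:ntb}
\bigl(n^2\ell(t)+n\langle t,b\rangle+\ell(b)\bigr)^{g+1}=0\qquad\text{for all $n\in\bbZ$ and $b\in X(T)$.}
\end{equation}
Multiply this by $\lambda(t)\langle t,a\rangle$, which kills~$\ell(t)$, and take the $(g+1)$st difference in~$n$. As $(g+1)!$ is a unit, we find $\lambda(t)\langle t,a\rangle\langle t,b\rangle^{g+1}=0$ for all~$b$. Polarizing in~$b$, and dividing again by $(g+1)!$, we see that the integrand in the lemma is zero for $k\geq g+1$.

If $k\leq g$ and $k\neq1$, the integrand has weight $2g+k-1$ in~$t$, with $0<|k-1|<p-1$. The integral then vanishes by \ref{subsec:weights}\ref{w2}.

For $k=1$, expand \eqref{eq:ntb} with $n=1$ and integrate. Monomials of weight less than~$g$ in~$t$ contribute nothing, for dimension reasons. Those of weight between $g$ and $2g-1$ contribute nothing by \ref{subsec:weights}\ref{w2}. Those of weight greater than~$2g$ are zero by~\eqref{eq:ellg}. The two monomials of weight~$2g$ give
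\[
(g+1)\cdot\nu\, g!\cdot\ell(b)+\binom{g+1}{2}\cdot\nu\,(g-1)!\cdot\int\lambda(t)\langle t,b\rangle^2=0\, .
\]
Hence $\int\lambda(t)\langle t,b\rangle^2=-\langle b,b\rangle$, and the result follows by polarizing.
\end{proof}

\subsection{}\label{subsec:N}
Let $u$ be the coordinate on a second copy of~$X$. We define an operator~$N$ on the Chow group of $X\times_ST$ by
\[
(N\alpha)(u)=-\int\lambda(t)\,\langle t,u\rangle\cdot\alpha(u+t)\, ,
\]
where the integral is over~$t$ and the variable in~$T$ is suppressed. It commutes with multiplication by classes from~$T$. If $T$ is smooth and projective over~$S$, it also commutes with pushforward to~$X$, by base change.

\begin{proposition}\label{prop:N}
The operator $N$ acts on $\CH^i_{(s)}(X;\Zp)$ as multiplication by $2i-s$. Moreover,
\[
\CH^i_{(s)}(X;\Zp)\cdot\CH^{i'}_{(s')}(X;\Zp)\subset\CH^{i+i'}_{(s+s')}(X;\Zp)\, .
\]
\end{proposition}

\begin{proof}
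Consider a monomial $\zeta=\ell(u)^j\langle u,b_1\rangle\cdots\langle u,b_k\rangle$ with $b_1,\ldots,b_k\in X(T)$, and call $w=2j+k$ its degree. To compute~$N\zeta$, substitute
\[
\ell(u+t)=\ell(u)+\langle t,u\rangle+\ell(t)\, ,\qquad\langle u+t,b\rangle=\langle u,b\rangle+\langle t,b\rangle\, .
\]
By Lemma~\ref{lem:int}, only the terms linear in~$t$ contribute. In these, $\langle t,u\rangle$ is replaced by $2\ell(u)$, and $\langle t,b\rangle$ by $\langle u,b\rangle$. Hence $N\zeta=w\zeta$.

Let $V_w\subset\CH(X;\Zp)$ be the span of the classes $\pr_{X,*}(\zeta\cdot\pr_T^*\beta)$, where $T$ is a fibre power of~$X$ over~$S$, $\beta$ is a class on~$T$, and $\zeta$ is a monomial of degree~$w$. The elements of $V_w$ have weight~$w$, and $N$ acts on them by~$w$. Taking fibre products of the varieties~$T$ shows that $V_w\cdot V_{w'}\subset V_{w+w'}$.

By~\eqref{eq:ellg}, the diagonal of $X\times_SX$, with coordinates $(u,b)$, has class $\ell(u-b)^g/(\nu g!)$. So every $\alpha\in\CH^i(X;\Zp)$ satisfies
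\[
\alpha=\sum_{j+k+l=g}\frac{(-1)^k}{\nu\, j!\,k!\,l!}\cdot\ell^j\cdot\pr_{1,*}\bigl(\langle u,b\rangle^k\cdot\pr_2^*(\ell^l\alpha)\bigr)\, .
\]
The term with index $(j,k,l)$ lies in~$V_w$, where $w=2j+k=g+j-l$. For dimension reasons it vanishes unless $j\leq i$ and $l+i\leq g+d$, and then $w$ is admissible in codimension~$i$. Grouping the terms by~$w$ therefore gives the decomposition of Lemma~\ref{lem:dec}. It follows that $\CH^i_{(s)}\subset V_{2i-s}$, which proves the first assertion.

A product $z$ as in the second assertion lies in $V_w$, where $w=2(i+i')-(s+s')$ and we may assume $0\leq w\leq4g$. Write $z=\sum z_v$, with $z_v$ of admissible weight~$v$. Applying $[r]^*$ and~$N$ gives
\[
(r^w-r^v)\cdot z_v=0\, ,\qquad(w-v)\cdot z_v=0\, .
\]
If $z_v\neq0$ then $w-v$ is divisible by $p(p-1)$. As $p(p-1)\geq(g+2)(g+1)>4g$, this forces $v=w$.
\end{proof}

\section{Fourier theory with optimal coefficients}

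\subsection{}
Let $\Lambda=\bbZ[1/(m+1)!]$. For abelian schemes over~$S$ of relative dimension at most~$g$, we define $\cF$ over~$\Lambda$ by~\ref{subsec:first} if $d\geq g$, and by~\ref{subsec:second} if $d<g$. By Propositions \ref{prop:first} and~\ref{prop:second}\ref{sec3}, it is given by $\ch(\cP)$ once $(2g+d+1)!$ is inverted. So it lifts both the classical transform and the one of~\cite{IAFD}.

Let $\Lambda'$ be obtained from~$\Lambda$ by inverting the exceptional primes, that is, the primes $p$ with $m+1<p<2g$ that divide the degree of every polarization of~$X$. We always have $\Lambda'\subset\bbZ[1/(2g+1)!]$, and $\Lambda'=\Lambda$ if $X$ is principally polarized or $d\geq g-2$.

\begin{theorem}\label{thm:Main}
Let $X$ be an abelian scheme of relative dimension~$g$ over a variety~$S$ of dimension~$d$, over an arbitrary field.
\begin{enumerate}
\item\label{M1} We have $\cF^t\circ\cF=(-1)^g\cdot[-1]^*$ on $\CH(X;\Lambda)$, and $\Td_k(\cH)=0$ in $\CH(S;\Lambda)$ for $1\leq k\leq m$.

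\item\label{M2} For every~$i$,
\[
\CH^i(X;\Lambda)=\bigoplus_{s=\max\{i-g,2i-2g\}}^{\min\{i+d,2i\}}\CH^i_{(s)}(X;\Lambda)\, ,
\]
and $\cF$ maps $\CH^i_{(s)}(X;\Lambda)$ isomorphically onto $\CH^{g-i+s}_{(s)}(X^t;\Lambda)$.

\item\label{M3} Let $f\colon X\to Y$ be a homomorphism to an abelian scheme of relative dimension $h\leq g$. With coefficients in~$\Lambda$,
\[
(f^t)^*\circ\cF_X=\cF_Y\circ f_*\, ,\qquad\cF_X\circ f^*=(-1)^{g-h}\cdot f^t_*\circ\cF_Y\, .
\]

\item\label{M4} For $\alpha,\beta\in\CH(X;\Lambda')$,
\[
\cF(\alpha\star\beta)=\cF(\alpha)\cdot\cF(\beta)\, ,\qquad\cF(\alpha\cdot\beta)=(-1)^g\cdot\cF(\alpha)\star\cF(\beta)\, .
\]

\item\label{M5} With coefficients in~$\Lambda'$,
\[
\CH^i_{(s)}\cdot\CH^j_{(t)}\subset\CH^{i+j}_{(s+t)}\, ,\qquad\CH^i_{(s)}\star\CH^j_{(t)}\subset\CH^{i+j-g}_{(s+t)}\, .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:first} and~\ref{prop:second}, properties \ref{F1}--\ref{F4} hold at every prime $p>m+1$, and hence over~$\Lambda$ and over~$\Lambda'$. With Proposition~\ref{prop:Todd} and Lemma~\ref{lem:dec}, this gives \ref{M1}, \ref{M2} and the first formula in~\ref{M3}. For the second, apply \ref{F2} to~$f^t$ and use~\ref{F1}.

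We check the first formula of~\ref{M4} at a prime~$p$ that is not invertible in~$\Lambda'$. If $p>2g$, it holds by Propositions \ref{prop:first} and~\ref{prop:second}\ref{sec3}. Otherwise $d<g$, and $X$ has a polarization~$\theta$ of degree prime to~$p$. We may assume $\alpha\in\CH^i_{(s)}$ and $\beta\in\CH^j_{(t)}$. By Proposition~\ref{prop:second}\ref{sec2} we may also assume $i+j<g$, so that $\alpha\star\beta=0$. The map $\theta^*$ preserves codimensions and weights, so Proposition~\ref{prop:N} gives
\[
\theta^*\bigl(\cF(\alpha)\cdot\cF(\beta)\bigr)\in\CH^c_{(s+t)}(X;\Zp)\, ,\qquad c=2g-i-j+s+t\, .
\]
This group is zero because $s+t<c-g$. Since $\theta_*\theta^*=\deg(\theta)$ is a unit, $\cF(\alpha)\cdot\cF(\beta)=0$.

The dual $X^t$ has the same exceptional primes: if $\theta$ is a polarization of~$X$, then $\deg(\theta)\cdot\theta^{-1}$ is one of~$X^t$. So the first formula of~\ref{M4} holds for~$X^t$ too, and the second follows by~\ref{F1}. Finally, \ref{M5} follows from \ref{M4} and~\eqref{eq:char}.
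\end{proof}

\begin{remark}\label{rem:open}
Over $\Lambda$ itself, the formula $\cF(\alpha\star\beta)=\cF(\alpha)\cdot\cF(\beta)$ holds for $\alpha\in\CH^i_{(s)}$ and $\beta\in\CH^j_{(t)}$ whenever $i+j\geq g$. If $i+j<g$ and $s+t\geq d$, both sides vanish for dimension reasons. The only question we leave open is whether $\cF(\alpha)\cdot\cF(\beta)$ vanishes at an exceptional prime when $i+j<g$ and $s+t<d$. For an abelian variety this concerns only pairs in which $s$ or~$t$ is negative. The groups with negative index are conjectured in~\cite{BeauvChow} to vanish rationally.
\end{remark}

\section{The action of \texorpdfstring{$\fsl_2$}{sl2}}\label{sec:sl2}

Let $\se,\sh,\sff$ be the standard basis of~$\fsl_2$, with $[\sh,\se]=2\se$, $[\sh,\sff]=-2\sff$ and $[\se,\sff]=\sh$. Let $\St$ be the standard representation, with basis $x,y$ such that $\se x=y$ and $\sff y=x$. The following lemma is proved in \cite{IAFD}, Section~6, when $(2n)!$ is invertible.

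\begin{lemma}\label{lem:sl2}
Suppose $n!\in R^*$. Let $V=\bigoplus_{i=-n}^nV_i$ be an $\fsl_2$-module over~$R$ such that $\sh$ acts on $V_i$ by~$i$ and $\se,\sff$ have degrees $2,-2$. Put $M_j=\{v\in V_{-j}\mid\sff v=0\}$. Then $V\cong\bigoplus_{j=0}^n\Sym^j(\St)\otimes_RM_j$.
\end{lemma}

\begin{proof}
We use induction on~$n$, the case $n=0$ being clear. For $v\in V_{-n}$ the commutation relations give $\sff\se^kv=k(n-k+1)\se^{k-1}v$. So $\sff^k\se^k$ acts on $V_{-n}$ by a unit for $0\leq k\leq n$. Consequently $x^{n-k}y^k\otimes v\mapsto\frac{(n-k)!}{n!}\se^kv$ identifies $\Sym^n(\St)\otimes V_{-n}$ with a submodule $W\subset V$.

Let $V'_{-n+2k}$ be the kernel of $\sff^k$ on $V_{-n+2k}$, and let $V'_i=V_i$ for $i\not\equiv n\bmod2$. Then $V=W\oplus V'$. Clearly $V'$ is stable under~$\sff$. It is stable under~$\se$ because $(\sff^{k+1}\se-\se\sff^{k+1})v$ is a multiple of $\sff^kv$ for homogeneous~$v$. We have $V'_{-n}=0$, and $V'_n=0$ because $\se^n\sff^n$ acts on $V_n$ by a unit. Finally $M_j\subset V'$ for $j<n$, since $\sff$ is injective on $W_i$ for $i>-n$. Now apply the induction hypothesis to~$V'$.
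\end{proof}

\begin{theorem}\label{thm:sl2}
Let $\theta$ be a polarization of~$X$ of degree~$\nu^2$, and put $\Lambda_\theta=\Lambda[1/\nu]$. With $\ell$ and $\lambda$ as in~\ref{subsec:ell}, the rules
\[
\se(\alpha)=\ell\cdot\alpha\, ,\qquad\sff(\alpha)=\lambda\star\alpha\, ,\qquad\sh(\alpha)=(2i-s-g)\cdot\alpha\quad\text{for $\alpha\in\CH^i_{(s)}$}
\]
make $\bigoplus_i\CH^i_{(s)}(X;\Lambda_\theta)$ an $\fsl_2$-module, for every~$s$. If it is graded by $2i-s-g$ and $M_j$ is as in Lemma~\ref{lem:sl2}, this module is isomorphic to $\bigoplus_{j=0}^g\Sym^j(\St)\otimes M_j$.
\end{theorem}

\begin{proof}
As $\Lambda'\subset\Lambda_\theta$, Theorem~\ref{thm:Main}\ref{M5} shows that $\se$ and $\sff$ preserve~$s$ and have degrees $2$ and~$-2$. We check the remaining relation at a prime~$p$ as in Section~\ref{sec:pol}. Since $\lambda$ is symmetric, $(\lambda\star\alpha)(u)=\int\lambda(t)\alpha(u+t)$. Therefore
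\[
[\se,\sff](\alpha)=\int\lambda(t)\bigl(\ell(u)-\ell(u+t)\bigr)\alpha(u+t)=-\int\lambda(t)\bigl(\langle t,u\rangle+\ell(t)\bigr)\alpha(u+t)=N\alpha-g\alpha\, ,
\]
by~\eqref{eq:ellg}. This equals $\sh(\alpha)$ by Proposition~\ref{prop:N}. The last assertion follows from Lemma~\ref{lem:sl2}.
\end{proof}

\section{Optimality}

We now show that each prime inverted in~$\Lambda$ is needed.

\begin{theorem}\label{thm:Opt}
Let $g\geq1$ and $d\geq0$, and let $p\leq g+\min\{g,d\}+1$ be a prime. There exist a variety~$S$ of dimension~$d$ over a field containing~$\bbC$, a principally polarized abelian scheme $X/S$ of relative dimension~$g$, and an isogeny $f\colon X\to Y$ of degree~$p$, such that the following hold for every subring $R\subset\Zp$.
\begin{enumerate}
\item\label{O1} We have $f^*[e]\neq p\cdot[e]$ in $\CH^g(X;R)$.
\item\label{O2} There are no additive bijections $\cF_X\colon\CH(X;R)\to\CH(X^t;R)$ and $\cF_Y\colon\CH(Y;R)\to\CH(Y^t;R)$ that turn Pontryagin products into intersection products and satisfy $\cF_X\circ f^*=f^t_*\circ\cF_Y$.
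\item\label{O3} The subgroups $\CH^g_{(s)}(X;R)$ do not form a grading of the ring $\bigl(\CH^g(X;R),\star\bigr)$.
\end{enumerate}
\end{theorem}

The isogeny will be the quotient by a section $P$ of order~$p$. The class in~\ref{O1} is then
\[
z(P)=f^*[e]-p\cdot[e]=\sum_{a=0}^{p-1}[aP]-p\cdot[e]\, .
\]

\subsection{}\label{subsec:Kummer}
Until the proof of the theorem, $p$ is odd. All schemes are over~$\bbC$, we identify $\mu_p$ with~$\bbF_p$, and $H^*$ is \'etale cohomology with coefficients in~$\bbF_p$. Let $\kappa\colon X(S)\to H^1(S,X[p])$ be the connecting homomorphism of the Kummer sequence. By a \emph{Kummer class} of a section~$P$ we mean a class $\chi_*\kappa(P)\in H^1(S)$, for a homomorphism $\chi\colon X[p]\to\bbF_p$.

\begin{lemma}\label{lem:detect}
Let $P$ be a section of order~$p$ that has Kummer classes $u_1,\ldots,u_{p-1}$ with $u_1\cdots u_{p-1}\neq0$. Then $z(P)$ is not divisible by~$p$ in $\CH^g(X)$.
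\end{lemma}

\begin{proof}
Write $u_i=\chi_{i,*}\kappa(P)$, and let $t_i\in H^1(X)$ be the image under~$\chi_i$ of the class of the torsor $[p]\colon X\to X$. Then $(aP)^*t_i=a\cdot u_i$. The homomorphism
\[
\CH^g(X)\to H^{p-1}(S)\, ,\qquad\alpha\mapsto\pi_*\bigl(\mathrm{cl}(\alpha)\cdot t_1\cdots t_{p-1}\bigr)
\]
therefore sends $z(P)$ to $\sum_{a=0}^{p-1}a^{p-1}\cdot u_1\cdots u_{p-1}=-u_1\cdots u_{p-1}\neq0$.
\end{proof}

\begin{lemma}\label{lem:U}
Let $k=\bbC(s_1,\ldots,s_d)$ be a rational function field. Let $U=U_1\times_k\cdots\times_kU_d$, where $U_i\subset\bbP^1_k$ is the complement of the closed point $x^p=s_iy^p$. If $h_i\in H^2(U)$ is the class of $\cO(1)$ on the $i$th factor, then $h_1\cdots h_d\neq0$.
\end{lemma}

\begin{proof}
By induction, it suffices to prove the following. Let $T$ be a variety over a field $k_0\supset\bbC$ and let $0\neq\eta\in H^n(T)$. Then $\eta\cdot h\neq0$ on the complement of $x^p=sy^p$ in $T\times\bbP^1_{k_0(s)}$.

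Suppose not. By the Gysin sequence, $\eta\cdot h$ is the pushforward of a class $\xi\in H^n(T_{k_0(s^{1/p})})$. Pushing forward along~$\bbP^1$ shows that $\eta=\mathrm{cor}(\xi)$ on $T_{k_0(s)}$. The class $(s)\in H^1(k_0(s))$ dies in $k_0(s^{1/p})$, so the projection formula gives $\eta\cdot(s)=0$. But the residue of $\eta\cdot(s)$ at $s=0$ is $\pm\eta\neq0$.
\end{proof}

\begin{lemma}\label{lem:Siegel}
Let $d\geq1$. There exist a complex variety~$\overline W$ with a smooth divisor~$D$, a principally polarized abelian scheme of relative dimension $d+1$ over $W=\overline W\setminus D$ with a section~$P$ of order~$p$, and a morphism $\iota\colon B\to D$ from a product $B=B_1\times\cdots\times B_d$ of elliptic curves, with the following properties.
\begin{enumerate}
\item\label{S1} We have $\iota^*\cO(D)\cong M_1^{-p}\boxtimes\cdots\boxtimes M_d^{-p}$, where each $M_i$ has degree~$2$.
\item\label{S2} There are Kummer classes $u_1,\ldots,u_{2d+1}$ of~$P$ such that $\iota^*\partial(u_1\cdots u_{2d+1})\neq0$, where $\partial\colon H^{2d+1}(W)\to H^{2d}(D)$ is the residue map.
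\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\Gamma(p)\backslash\mathfrak H_{d+1}$ be the fine moduli space of principally polarized abelian varieties with full level~$p$ structure. The fibre of the universal family at
\[
Z=\begin{pmatrix}\tau&z\\z^\tr&v\end{pmatrix}\in\mathfrak H_{d+1}\qquad(\tau\in\mathfrak H_d,\ z\in\bbC^d,\ v\in\bbC)
\]
is $X_Z=\bbC^{d+1}/(\bbZ^{d+1}+Z\bbZ^{d+1})$. Let $\overline W$ be the partial compactification by degenerations of torus rank~$1$. It is a smooth open subset of a projective toroidal compactification. Along the standard component of its boundary~$D$, it has local coordinates $(\tau,z,q)$ with $q=\exp(2\pi iv/p)$, and $D$ is given by $q=0$. See \cite{AMRT} and \cite{Mumford}, Section~1.

Fix a diagonal matrix~$\tau$. For $a,b\in p\bbZ^d$ and $c\in p\bbZ$, the group $\Gamma(p)$ contains the transformation
\[
Z\mapsto Z'=AZA^\tr+\begin{pmatrix}0&b\\b^\tr&c\end{pmatrix}\, ,\qquad A=\begin{pmatrix}1&0\\a^\tr&1\end{pmatrix}\, ,
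\]
and $A$ induces the corresponding isomorphism $X_Z\to X_{Z'}$. These transformations form a group~$G$ that fixes~$\tau$ and acts by
\[
(z,q)\mapsto\Bigl(z+\tau a+b,\ q\cdot\exp\bigl(2\pi i\,(2a^\tr z+a^\tr\tau a)/p\bigr)\Bigr)\, .
\]
The quotient of $\bbC^d\times\bbC$ by this action is a line bundle over $B=\bbC^d/p(\bbZ^d+\tau\bbZ^d)$. A disc bundle in it maps to~$\overline W$, transversally to~$D$. The zero section gives $\iota\colon B\to D$, and the line bundle is $\iota^*\cO(D)$. In the coordinate~$z/p$, its factor of automorphy is the $(-2p)$th power of that of Riemann's theta function. As $\tau$ is diagonal, this proves~\ref{S1}.

Let $\epsilon$ be the last basis vector of~$\bbZ^{d+1}$, and put $P(Z)=Z\epsilon/p$. Over $\mathfrak H_{d+1}$, the torsor $[p]^{-1}(P)$ has the section $Q(Z)=Z\epsilon/p^2$. We compute
\[
A^{-1}Q(Z')-Q(Z)=\frac1{p^2}\left(Z\begin{pmatrix}a\\0\end{pmatrix}+\begin{pmatrix}b\\c-a^\tr b\end{pmatrix}\right)\, ,
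\]
and $a^\tr b$ is divisible by~$p^2$. So on the punctured disc bundle, $2d+1$ of the coordinates of $\kappa(P)$ are given, up to sign, by the homomorphisms $G\to\bbF_p$
\[
a_1/p,\ \ldots,\ a_d/p,\quad b_1/p,\ \ldots,\ b_d/p,\quad c/p\, .
\]
The first $2d$ are the pullbacks of a basis of $H^1(B)$. The last takes the value~$1$ on a loop around $q=0$. The residue of their product is therefore a generator of $H^{2d}(B)$, which proves~\ref{S2}.
\end{proof}

The variety $W$ is too large for our purpose. The next step moves an open part of~$B$ off the boundary, which produces a base of dimension exactly~$d$.

\begin{proposition}\label{prop:Kummer}
Let $0\leq d<g$. There is a principally polarized abelian scheme of relative dimension~$g$, over a variety of dimension~$d$ over a field containing~$\bbC$, with a section of order~$p$ that has $g+d$ Kummer classes with nonzero product.
\end{proposition}

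\begin{proof}
First let $d\geq1$ and $g=d+1$. We use the notation of Lemmas \ref{lem:U} and~\ref{lem:Siegel}. The pencils $|M_i|$ define a finite flat map $B\to(\bbP^1)^d$ of degree~$2^d$. Let $B^\circ\subset B_k$ be the preimage of~$U$, and let $\iota^\circ\colon B^\circ\to D$ be induced by~$\iota$. Then $B^\circ$ is affine. The bundle $\iota^{\circ,*}\cO(D)$ is trivial, because $\cO(p)$ is trivial on each~$U_i$. As $p$ is odd, $H^*(U)\to H^*(B^\circ)$ is injective, and $H^{2d}(B)$ is generated by the pullback of $h_1\cdots h_d$. By Lemma~\ref{lem:U} it follows that
\begin{equation}\label{eq:res}
\iota^{\circ,*}\partial(u_1\cdots u_{2d+1})\neq0\quad\text{in $H^{2d}(B^\circ)$.}
\end{equation}

Since $B^\circ$ is affine, a trivialization of the normal bundle $\iota^{\circ,*}\cO(D)$ lifts to a section of $\iota^{\circ,*}T_{\overline W}$. This section extends $\iota^\circ$ to a $\bbC$-morphism $B^\circ\times_k\Spec\bigl(k[t]/(t^2)\bigr)\to\overline W$, under which $D$ pulls back to $t=0$. By \cite{Jouanolou}, Lemme~1.5, there is an affine variety~$\widetilde W$ that is a torsor over~$\overline W$ under a vector bundle. Our morphism lifts to~$\widetilde W$, as its source is affine. Because $\widetilde W$ is smooth and affine, the lift extends to an affine \'etale neighbourhood $V\to B^\circ\times_k\bbA^1_k$ that is an isomorphism over $t^2=0$; see \cite{Stacks}, Tag~07M7. Let $\phi\colon V\to\overline W$ be the resulting morphism. Near $B^\circ=\{t=0\}$, a local equation of~$D$ pulls back to $t$ times a unit. After shrinking~$V$ around~$B^\circ$, we thus have $\phi^{-1}(D)=B^\circ$ as schemes.

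Let $S$ be the generic fibre of $t\colon V\to\bbA^1_k$. It is smooth and quasi-projective of dimension~$d$ over~$k(t)$, and $\phi$ maps it into~$W$. The pullback of $u_1\cdots u_{2d+1}$ to~$S$ is nonzero, because its residue along~$B^\circ$ is the class~\eqref{eq:res}. Passing to a connected component of~$S$, we obtain the example for $g=d+1$.

To pass from $g$ to $g+1$, extend the ground field $L$ to $L(\!(q)\!)$, and take the product with the Tate curve $\mathbb G_m/q^{p\bbZ}$ and its point~$q$ of order~$p$. This point has the Kummer class~$(q)$. If $\eta\in H^*(S)$ is nonzero, then so is $\eta\cdot(q)$ on $S_{L(\!(q)\!)}$, since its residue at $q=0$ is~$\pm\eta$. Again we pass to a component. For $d=0$, apply this step $g$~times, starting from the zero abelian variety over~$\bbC$ and $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Opt}]
\ref{O1} We have to find $P$ with $z(P)\neq0$ over~$\Zp$. Put $g'=\min\{g,p-1\}$ and $d'=p-1-g'$. Then $d'\leq\min\{g',d\}$. An example for $(g',d')$ gives one for $(g,d)$, by multiplying the abelian scheme by constant elliptic curves and the base by an affine space. The class $z(P)$ stays nonzero, by pushforward and homotopy invariance. So we may assume that $g+d=p-1$ and $d\leq g$.

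If $p=2$, take a point $P$ of order~$2$ on a complex elliptic curve; then $z(P)=[P]-[e]$ has order~$2$. If $p$ is odd and $d<g$, use Proposition~\ref{prop:Kummer} and Lemma~\ref{lem:detect}.

There remains the case $d=g$ and $p=2g+1$. Let $J$ be the Jacobian of the curve $y^2=x^p+1$, on which $\mu_p$ acts by scaling~$x$. The action preserves the principal polarization and fixes the point $(0,1)-\infty$ of order~$p$. On the basis $x^{j-1}dx/y$, $1\leq j\leq g$, of regular differentials it has the characters $1,\ldots,g$. Let $S=U$ be as in Lemma~\ref{lem:U}. The $p$th power of $M=\cO(1,\ldots,1)$ is trivial on~$S$, so $M$ comes from a $\mu_p$-torsor. Let $X$ be the twist of~$J$ by this torsor, and let $P$ be the section given by the fixed point. The Hodge bundle of~$X$ is $\bigoplus_{j=1}^gM^{\pm j}$. Hence $e^*[e]=c_g(E^\vee)$ has cohomology class
\[
\pm\, g!\cdot(h_1+\cdots+h_g)^g=\pm\, g!^2\cdot h_1\cdots h_g\neq0\, .
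\]
The sections $aP$ with $0<a<p$ are disjoint from~$e$, so $e^*z(P)=(1-p)\cdot e^*[e]$ is nonzero modulo~$p$.

\ref{O2} Such bijections would preserve the identity elements of the products. Then
\[
\cF_X(f^*[e])=f^t_*[Y^t]=p\cdot[X^t]=\cF_X(p\cdot[e])\, ,
\]
contradicting~\ref{O1}.

\ref{O3} Suppose these subgroups form a grading. The identity element $[e]$ then has degree $s=0$, that is, weight~$2g$. So $[0]^*[e]=0$, and $e^*[e]=0$. For $p=2g+1$ this contradicts the computation above.

Let $p\leq2g$. The class $z(P)$ is torsion, by the argument of~\ref{O2} with rational coefficients. Let $z\neq0$ be its $p$-primary part, and write $z=\sum z_w$ according to the admissible weights~$w$ in codimension~$g$. As $e^*z(P)=(1-p)\cdot e^*[e]=0$, there is no component of weight~$0$. Since $[r]_*z=z$, we get $(r^{2g-w}-1)z_w=0$ from \ref{subsec:weights}\ref{w1}. A suitable multiple of some~$z_w$ is therefore a class of order~$p$ with a weight $w\geq1$ such that $w\equiv2g\bmod(p-1)$. Such a class has every positive weight congruent to~$w$ modulo $p-1$. In particular it has the weights $2g$ and $2g-(p-1)$. Both are admissible, as $1\leq p-1\leq\min\{2g-1,g+d\}$. So the sum of the subgroups is not direct, a contradiction.
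\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties.} Second edition, Cambridge Univ.\ Press, 2010.

\bibitem{BeauvFourier} A.~Beauville, \emph{Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une vari\'et\'e ab\'elienne.} In: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math.\ 1016, Springer, 1983, 238--260.

\bibitem{BeauvChow} A.~Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne.} Math.\ Ann.\ 273 (1986), 647--651.

\bibitem{SGA6} P.~Berthelot, A.~Grothendieck, L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA~6).} Lecture Notes in Math.\ 225, Springer, 1971.

\bibitem{BishZeng} E.~Bishop, M.~R.~Zeng, \emph{The order of the top Hodge class on $\mathscr A_g$ and $\mathscr M_g$.} arXiv:2612.39762.

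\bibitem{DenMurre} C.~Deninger, J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform.} J.\ reine angew.\ Math.\ 422 (1991), 201--219.

\bibitem{EkvdG} T.~Ekedahl, G.~van der Geer, \emph{The order of the top Chern class of the Hodge bundle on the moduli space of abelian varieties.} Acta Math.\ 192 (2004), 95--109.

\bibitem{EngSch} P.~Engel, S.~Schreieder, \emph{On the degree of subvarieties on abelian varieties.} arXiv:2606.31894.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory.} Second edition, Springer, 1998.

\bibitem{FultonLang} W.~Fulton, S.~Lang, \emph{Riemann--Roch algebra.} Grundlehren Math.\ Wiss.\ 277, Springer, 1985.

\bibitem{GW} U.~G\"ortz, T.~Wedhorn, \emph{Algebraic geometry II: Cohomology of schemes.} Springer Spektrum, 2023.

\bibitem{IAFD} J.~Hasan, H.~Hassan, M.~Lin, M.~Manivel, L.~McBeath, B.~Moonen, \emph{Integral aspects of Fourier duality for abelian varieties.} arXiv:2407.06184.

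\bibitem{Haution} O.~Haution, \emph{Integrality of the Chern character in small codimensions.} Adv.\ Math.\ 231 (2012), 855--878.

\bibitem{Jouanolou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique.} In: Algebraic $K$-theory~I, Lecture Notes in Math.\ 341, Springer, 1973, 293--316.

\bibitem{Kahn} B.~Kahn, \emph{Divided powers on abelian varieties.} arXiv:2602.11135.

\bibitem{Kunnemann} K.~K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes.} Invent.\ Math.\ 113 (1993), 85--102.

\bibitem{Liu} H.~Liu, \emph{Splitting of abelian varieties in motivic stable homotopy category.} arXiv:2406.05674.

\bibitem{MailRoss} V.~Maillot, D.~R\"ossler, \emph{On a canonical class of Green currents for the unit sections of abelian schemes.} arXiv:1107.5600.

\bibitem{Moonen} B.~Moonen, \emph{A remark on the paper of Deninger and Murre.} arXiv:2407.05837.

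\bibitem{MoonPol} B.~Moonen, A.~Polishchuk, \emph{Divided powers in Chow rings and integral Fourier transforms.} Adv.\ Math.\ 224 (2010), 2216--2236.

\bibitem{Mukai} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves.} Nagoya Math.\ J.\ 81 (1981), 153--175.

\bibitem{Mumford} D.~Mumford, \emph{On the Kodaira dimension of the Siegel modular variety.} In: Algebraic geometry---open problems, Lecture Notes in Math.\ 997, Springer, 1983, 348--375.

\bibitem{Pappas} G.~Pappas, \emph{Integral Grothendieck--Riemann--Roch theorem.} Invent.\ Math.\ 170 (2007), 455--481.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project.} \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
}

\end{document}
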